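# A short proof of the multivariate Berry–Esseen theorem for convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fang proved that a standardized sum of independent random vectors in $\mathbb R^k$ is within $115\sqrt k\,\gamma$ of the Gaussian law on every convex set, where $\gamma$ is the sum of the third absolute moments. We give a short, self-contained proof, with constant $90$. The idea is to prove the bound for a larger class of test functions: Lipschitz functions of a subgradient of a convex Lipschitz function. For this class, the error of Gaussian smoothing is controlled pointwise by smoothed members of the same class, so a plain induction closes. The proof needs no Gaussian perimeter bound, no neighbourhoods of sets, no cutoff function and no separate concentration inequality.

## 1. Introduction

Throughout, $X_1,\dots,X_n$ are independent centred random vectors in $\mathbb R^k$, and

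$$W=\sum_{i=1}^n X_i,\qquad \operatorname{Cov}W=I,\qquad \gamma=\sum_{i=1}^n \mathbb E|X_i|^3<\infty,\qquad W_i=W-X_i .$$

The vector $Z$ is standard Gaussian in $\mathbb R^k$ and independent of the $X_i$.

**Theorem 1.** *For every measurable convex set $A\subset\mathbb R^k$,*

$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le 90\sqrt k\,\gamma .$$

With $115$ in place of $90$, this is the main theorem of Chen and Fang [6, Theorem 3.5]. We do not treat their further results on local dependence.

### Previous results and proofs

The following bounds of the form $C_k\gamma$ are known.

| Source | $C_k$ |
|---|---|
| Götze (1991) [7] | $O(k)$ |
| Bentkus (2003, 2005) [2, 3] | $400k^{1/4}$ for i.i.d. summands, $O(k^{1/4})$ in general |
| Chen and Fang (2011) [6] | $115k^{1/2}$ |
| Raič (2019) [9] | $42k^{1/4}+16$ |
| Ling (2026 preprint) [8] | $980$ |
| Zhilova (2026 preprint) [10] | $49.7$ |

Thus the inequality in Theorem 1 is not new. Our contribution is its proof. The earlier proofs with explicit constants for general summands use the following ingredients.

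- **Chen and Fang** prove four geometric lemmas, a bound on the Gaussian measure of shells around convex sets, and a concentration inequality for $W_i$. They then apply Bentkus's $C^{1,1}$ cutoff function, split the Stein integral into two ranges and the summands into two classes, and solve a recursive inequality.
- **Raič's** argument, the simplest earlier one known to us, avoids the concentration inequality. It still needs the cutoff function and its curvature estimate, inner and outer parallel sets, the Gaussian shell bound, and different estimates on the two ranges of the Stein integral.
- **Ling** adds to these a multiscale decomposition of $\mathbb R^k$ and resampling identities.
- **Zhilova** combines a Wasserstein central limit theorem, a Gaussian perimeter bound, a theorem on Rademacher sums, random swaps and truncation.

We keep only the standard Gaussian interpolation and the induction on $n$. The only facts about convex sets that we use are the basic properties of the nearest-point projection and that the boundary is a null set.

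### What is new

Call a Borel map $u:\mathbb R^k\to\mathbb R^k$ a *subgradient field* if $|u|\le1$ and there is a function $F:\mathbb R^k\to\mathbb R$ with

$$F(y)\ge F(x)+u(x)\cdot(y-x)\qquad\text{for all }x,y. \tag{1}$$

Such an $F$ is convex and $1$-Lipschitz. Define

$$\mathcal H=\{\varphi\circ u:\ u\text{ is a subgradient field},\ \varphi:\mathbb R^k\to\mathbb R\text{ is $1$-Lipschitz},\ \varphi(0)=0\}.$$

Every $h\in\mathcal H$ satisfies $|h|\le 1$, but $h$ may be discontinuous. We prove the following strengthening of Theorem 1.

**Theorem 2.** *For every $h\in\mathcal H$,*

$$|\mathbb Eh(W)-\mathbb Eh(Z)|\le 90\sqrt k\,\gamma .$$

The stronger statement is the easier one to prove. Lemma 3 below bounds the error made in smoothing $h=\varphi\circ u$ by the divergence of the smoothed field $u$. The coordinates of $u$ belong to $\mathcal H$, so the induction hypothesis controls this divergence too. To our knowledge, Theorem 2 and this way of closing the induction are new.

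**Theorem 2 implies Theorem 1.** Let $A$ be nonempty, closed and convex, and let $p(x)$ be the point of $A$ nearest to $x$. Put

$$u(x)=0\quad(x\in A),\qquad u(x)=\frac{x-p(x)}{|x-p(x)|}\quad(x\notin A).$$

Then (1) holds with $F=\operatorname{dist}(\cdot,A)$. This is clear for $x\in A$. For $x\notin A$, the set $A$ lies in the half-space $\{a: u(x)\cdot(a-p(x))\le0\}$, so

$$F(y)\ge u(x)\cdot(y-p(x))=F(x)+u(x)\cdot(y-x).$$

Hence $1-\mathbf 1_A=|u|\in\mathcal H$, which settles closed sets. An open convex set is an increasing union of closed convex sets. Any convex set lies between its interior and its closure, and these have the same Gaussian measure. $\square$

## 2. Preliminaries

**Affine maps.** Let $y\in\mathbb R^k$ and $s,\rho>0$, and let $L$ be a symmetric matrix with $\rho I\preceq L\preceq I$. If $u$ is a subgradient field for $F$, then $x\mapsto Lu(y+sLx)$ is a subgradient field for $x\mapsto F(y+sLx)/s$. If $\varphi$ is $1$-Lipschitz, so is $\rho\,\varphi\circ L^{-1}$. Therefore

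$$h\in\mathcal H\quad\Longrightarrow\quad \rho\,h(y+sL\,\cdot\,)\in\mathcal H. \tag{2}$$

**Gaussian smoothing.** For bounded Borel $f$ and $t>0$, put $P_tf(x)=\mathbb Ef(x+tZ)$. Vector fields are smoothed coordinatewise. The function $P_tf$ is smooth, and each of its derivatives is bounded, uniformly for $t$ bounded away from $0$. This justifies every differentiation under an expectation below. Differentiating the Gaussian density gives

$$\nabla P_tf(x)=\frac1t\,\mathbb E[Zf(x+tZ)],\qquad \partial_tP_tf(x)=t\,\Delta P_tf(x)=\frac1t\,\mathbb E[(|Z|^2-k)f(x+tZ)]. \tag{3}$$

For unit vectors $e,w$, it also gives

$$|\partial_w^2P_tf|\le\frac{\sqrt2}{t^2}\,\|f\|_\infty,\qquad |\partial_e\partial_w^2P_tf|\le\frac{\sqrt6}{t^3}\,\|f\|_\infty . \tag{4}$$

Indeed, let $a=e\cdot w$, $\xi=w\cdot Z$ and $\zeta=(e-aw)\cdot Z$, so that $\xi$ and $\zeta$ are independent. The two derivatives are the expectations of $f(x+tZ)$ multiplied by

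$$t^{-2}(\xi^2-1)\qquad\text{and}\qquad t^{-3}\big(a(\xi^3-3\xi)+\zeta(\xi^2-1)\big).$$

The two polynomials have second moments $2$ and $6a^2+2(1-a^2)\le6$. So (4) follows from Cauchy–Schwarz.

## 3. Two lemmas

The first lemma is where convexity enters.

**Lemma 3.** *If $h=\varphi\circ u\in\mathcal H$ and $\sigma>0$, then at every point $x$,*

$$|P_\sigma h(x)-h(x)|\le\sqrt{2\pi}\,\sigma\,\operatorname{div}P_\sigma u(x).$$

*Proof.* Since $\varphi$ is $1$-Lipschitz, by (3) it suffices to show that

$$\mathbb E|u(x+\sigma Z)-u(x)|\le\sqrt{2\pi}\;\mathbb E[Z\cdot u(x+\sigma Z)].$$

The map $u(x+\sigma\,\cdot)$ is again a subgradient field, so we may take $x=0$ and $\sigma=1$. Put

$$v(z)=u(z)-u(0),\qquad H(z)=F(z)-F(0)-u(0)\cdot z .$$

By (1), we have $H\ge0$ and

$$v(z)\cdot y\le H(y)+\big[v(z)\cdot z-H(z)\big]\qquad\text{for all }y,z.$$

Taking $y=0$ shows that the bracket is nonnegative. The right side is therefore nonnegative, and we may replace the left side by its positive part.

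Now let $y$ and $z$ be independent standard Gaussian vectors and take expectations. The two $H$ terms cancel. Since $\mathbb E(b\cdot Z)_+=|b|/\sqrt{2\pi}$ for a fixed vector $b$, we obtain

$$\frac{\mathbb E|v(Z)|}{\sqrt{2\pi}}\le \mathbb E[Z\cdot v(Z)]=\mathbb E[Z\cdot u(Z)].\qquad\square$$

The second lemma is the usual approximate Stein identity.

**Lemma 4.** *Let $v:\mathbb R^k\to\mathbb R^k$ be bounded and smooth, with bounded derivatives, and put $v_i(y)=\mathbb Ev(y+W_i)$. Suppose that $|\partial_w^2v_i(y)|\le M$ for all $i$, all $y$ and all unit vectors $w$. Then*

$$\big|\mathbb E[W\cdot v(W)-\operatorname{div}v(W)]\big|\le M\gamma .$$

*Proof.* Write $X=X_i$ and let $X'$ be an independent copy of $X$. By Taylor's formula,

$$v_i(X)=v_i(X')+Dv_i(X')(X-X')+R,\qquad |R|\le\tfrac M2|X-X'|^2 .$$

Take the inner product with $X$ and then expectations. Since $X$ is centred and independent of $X'$, and $\mathbb E\,Dv_i(X')=\mathbb E\,Dv(W)$, we get

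$$\mathbb E[X_i\cdot v(W)]=\operatorname{tr}\big(\operatorname{Cov}(X_i)\,\mathbb E\,Dv(W)\big)+\mathbb E[X\cdot R].$$

Moreover,

$$|\mathbb E[X\cdot R]|\le\tfrac M2\,\mathbb E\big[|X|\,|X-X'|^2\big]=\tfrac M2\big(\mathbb E|X|^3+\mathbb E|X|\;\mathbb E|X|^2\big)\le M\,\mathbb E|X|^3 .$$

Sum over $i$ and use $\sum_i\operatorname{Cov}X_i=I$. $\square$

## 4. Proof of Theorem 2

Fix $k$ and use induction on $n$. Since $|h|\le1$, we may assume that $\gamma\le1/45$. Then, in operator norm,

$$\|\operatorname{Cov}X_i\|\le\mathbb E|X_i|^2\le\gamma^{2/3}<1/12\qquad\text{for every }i.$$

This is impossible when $n=1$, which starts the induction. Let $n\ge2$ and set

$$\rho=\sqrt{11/12},\qquad \sigma=15\gamma\le\tfrac13,\qquad \eta=108\sqrt k\,\gamma .$$

Note that $\rho^{-2}\le\rho^{-3}\le\rho^{-4}<1.2$.

**Step 1: the induction hypothesis.** We claim that if $h\in\mathcal H$, $1\le i\le n$, $s,t>0$ and $s^2+t^2\ge1$, then there are Borel functions $f,g$ such that

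$$\mathbb E\,(P_th)(y+sW_i)=P_\rho g(y)+P_tf(y)\quad\text{for all }y,\qquad |g|\le1,\quad |f|\le\eta. \tag{5}$$

Let $L=(\operatorname{Cov}W_i)^{1/2}$, so that $\rho I\preceq L\preceq I$. Then $L^{-1}W_i$ is a sum of $n-1$ independent centred vectors. It has covariance $I$, and the third absolute moments of its summands add up to at most $\rho^{-3}\gamma$. By (2) and the induction hypothesis, the function

$$f(y)=\mathbb Eh(y+sW_i)-\mathbb Eh(y+sLZ)$$

satisfies $|f|\le\rho^{-1}\cdot90\sqrt k\,\rho^{-3}\gamma\le\eta$.

The left side of (5) equals $\mathbb Eh(y+G)+P_tf(y)$, where $G$ is a centred Gaussian vector with covariance $s^2L^2+t^2I\succeq\rho^2I$. In law, $G=\rho Z+G'$ with $G'$ Gaussian and independent of $Z$. Taking $g(y)=\mathbb Eh(y+G')$ proves (5).

From now on, fix $h=\varphi\circ u\in\mathcal H$.

**Step 2: adding noise.** Apply Lemma 4 to $v=P_\sigma u$. For every unit vector $e$, the function $e\cdot u$ belongs to $\mathcal H$. So (5), applied to $e\cdot u$ with $s=1$ and $t=\sigma$, together with (4), allows

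$$M=\sqrt2\,(1.2+\eta/\sigma^2).$$

Also $\mathbb E[W\cdot v(W)]\le\mathbb E|W|\le\sqrt k$. Hence $\mathbb E\operatorname{div}v(W)\le\sqrt k+M\gamma$. By Lemma 3 and $1.2\sigma\le0.4$,

$$|\mathbb Eh(W)-\mathbb EP_\sigma h(W)|\le\sqrt{2\pi k}\,\sigma+2\sqrt\pi\,\gamma\,(0.4+\eta/\sigma). \tag{6}$$

**Step 3: interpolating to a Gaussian.** For $0\le s\le1$, put

$$t=t(s)=\sqrt{1+\sigma^2-s^2},\qquad \psi(s)=\mathbb E\,(P_th)(sW).$$

By (3) and $t'=-s/t$,

$$\psi'(s)=\mathbb E[W\cdot v(W)-\operatorname{div}v(W)],\qquad\text{where now } v(x)=(\nabla P_th)(sx).$$

For $s>0$, (5) gives $v_i(y)=(\nabla P_\rho g+\nabla P_tf)(sy)$. So Lemma 4 and (4) yield

$$|\psi'(s)|\le\sqrt6\,\gamma\,s^2\,(1.2+\eta/t^3).$$

Since $s^2/t^3\le s/t^3=(1/t)'$ and $t(1)=\sigma$, integration gives

$$\big|\mathbb EP_\sigma h(W)-\mathbb Eh(\sqrt{1+\sigma^2}\,Z)\big|=|\psi(1)-\psi(0)|\le\sqrt6\,\gamma\,(0.4+\eta/\sigma). \tag{7}$$

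**Step 4: conclusion.** By (3) and $\operatorname{Var}|Z|^2=2k$, we have $|\partial_t\,\mathbb Eh(tZ)|\le\sqrt{2k}$ for $t\ge1$. Hence

$$\big|\mathbb Eh(\sqrt{1+\sigma^2}\,Z)-\mathbb Eh(Z)\big|\le\sqrt{2k}\,\sigma^2/2\le\sqrt k\,\sigma^2. \tag{8}$$

Add (6), (7) and (8), using

$$15\sqrt{2\pi}<38,\qquad 2\sqrt\pi+\sqrt6<6,\qquad \eta/\sigma=7.2\sqrt k,\qquad \sigma^2\le5\gamma .$$

The result is

$$|\mathbb Eh(W)-\mathbb Eh(Z)|\le\big(38+6(0.4+7.2)+5\big)\sqrt k\,\gamma=88.6\sqrt k\,\gamma\le90\sqrt k\,\gamma .$$

This completes the induction and proves Theorems 2 and 1. $\blacksquare$

## 5. Remarks

**Beyond convex sets.** By Kantorovich duality, Theorem 2 says that the laws of $u(W)$ and $u(Z)$ are within $90\sqrt k\,\gamma$ in Wasserstein-1 distance, for every subgradient field $u$.

For example, let $a_1,\dots,a_N$ be points of the unit ball at mutual distances at least $r>0$, and let $b_1,\dots,b_N$ be real numbers. Let $J(x)$ be the least index maximizing $a_j\cdot x+b_j$. Then $u(x)=a_{J(x)}$ is a subgradient field. For a nonempty set $S$ of indices, the $1$-Lipschitz function $\varphi(a)=\min\big(r,\min_{j\in S}|a-a_j|\big)$ satisfies $\varphi\circ u=r\,\mathbf 1\{J\notin S\}$. Applying Theorem 2 with $\varphi-\varphi(0)$ gives

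$$\sup_S|\mathbb P(J(W)\in S)-\mathbb P(J(Z)\in S)|\le 90\sqrt k\,\gamma/r .$$

This covers arbitrary unions of the convex cells $\{J=j\}$, with no factor depending on $N$.

**Credit for the ingredients.** Induction through leave-one-out sums in Stein's method is due to Bolthausen [4] and, in $\mathbb R^k$, to Götze [7]. Step 3 is the interpolation of Barbour [1] and Götze [7]. Dimension-free directional estimates such as (4) are used by Bentkus [2], Raič [9] and Ling [8].

The idea of inserting into Stein's identity a monotone vector field built from the projection onto $A$ is Chen and Fang's [6]. The divergence bound in Step 2 takes the place of their concentration inequality. Lemma 3 is related in spirit to the estimates of Carlier, Delalande and Mérigot [5] on the singular sets of convex functions. No result from any of these papers is used in the proof.
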